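# Optimal Compositionality Bounds for Contextual Behavioural Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contextual behavioural metrics take their values among the states of a transition system. Dal Lago and Murgia bounded the effect of five process operators on these distances, in three cases under side conditions, and asked whether such results can be inferred from operational rules. We derive a bound from the rules of every GSOS context, over every quantale and with no side condition. We then prove it optimal. Among bounds that hold in all models, depend on the components only through their traces, and stop testing once they allow the maximal immediate distance, the valid ones are exactly those above ours. Finally, we study the exact bound of an individual model. For finite-state data it can be decided when observations form an ultrametric space, but in general it is undecidable, already for parallel composition.

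## 1 Introduction

A behavioural distance supports modular reasoning when the distance between two systems can be estimated from the distances between their parts. A single number is often too coarse for this, since it does not record which interactions reveal a difference. The *contextual behavioural metrics* of Dal Lago and Murgia [3], which build on Larsen's parametrized bisimilarity [12, 13], keep this information. The distance $\delta(p,q)$ is a state of a transition system, and says how far apart $p$ and $q$ may appear after each interaction.

After proving that $\delta$ is a metric, Dal Lago and Murgia study the *modulus* of an operator $f$,
$$\hat f(\vec p,\vec s)=\bigvee\{\delta(f(\vec p),f(\vec q))\mid \delta(p_i,q_i)\le s_i\text{ for all }i\}.$$
They show that restriction is non-expansive and that choice is non-extensive. Their other three results are conditional. Prefixing needs a hypothesis on the target distance. Parallel composition needs each distance to be *compatible* with the other component. Replication needs an increasing distance and an idempotent quantale, which rules out real numbers under addition. They leave open a uniform treatment, its derivation from the rules, and its extension to rule formats.

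We address these questions for the whole GSOS format [2], keeping only the standing assumption of [3] on immediate distances. Our contributions are the following.

- From the rules of a context $u$ we build a *derived difference* $\partial u(\vec A,\vec s)$, where $A_i$ is the trace set of $p_i$. It bounds $\hat u(\vec p,\vec s)$ in every model. Negative premises, copying and infinite branching are allowed (Section 3).
- We prove the converse. There is one model in which $\hat u(\vec p,\vec s)\le t$ holds *only if* $\partial u(\vec A,\vec s)\le t$. This applies to every $t$ whose states of maximal value have no transitions (Section 4).
- For the five operators of [3] we obtain a simple coinductive criterion. It implies all five results of [3], and gives sharp bounds where their side conditions fail (Section 5).
- We determine what can be computed when the model is given. The inequality $\hat u(\vec p,\vec s)\le t$ is decidable for finite-state data and ultrametric observations. For general metrics it is undecidable even when $u$ is parallel composition (Section 6).

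## 2 Why Adding Distances Is Not Enough

Suppose there is a single label, and that $p_1,p_2$ can perform it forever. Write $(\alpha_0,\alpha_1,\dots)$ for the distance that tolerates an observable error $\alpha_n$ after $n$ steps. Replace each $p_i$ by some $q_i$ within distance $(2^{-n})_n$. How far is $q_1|q_2$ from $p_1|p_2$?

The sum of the two distances is $(2^{1-n})_n$, and it is not a valid bound: one component may stay idle and keep its initial error. The compatibility condition of [3] avoids this by requiring, in this example, that errors never decrease. The best bound it can give is therefore $2$ at every step. The optimal bound is $(1+2^{-n})_n$. To find it, one runs the rules of parallel composition on the distances themselves, advancing only those of the components that move.

General rules raise two more issues. A rule may test a label on which a distance says nothing, so that it fires on one side only. We must therefore track the labels enabled on *both* sides. Such a mismatch may still be harmless, because another rule may produce the same target as a special case. For instance, a rule returning a stored successor of $x$ is covered by a rule returning an arbitrary successor of $x$. We must therefore remember which arguments are successors of which, and match only the most general targets. It turns out that nothing else is needed.

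## 3 Derived Differences, Formally

### 3.1 Differences and Models

We use the setting of [3]. A *quantale* $Q$ is a complete lattice with a commutative monoid $(+,\bot)$ such that $+$ distributes over all meets. In particular, $+$ is monotone and $\top$ is absorbing. A *metric* is a symmetric $Q$-valued map that is $\bot$ on the diagonal and satisfies the triangle inequality.

Fix a set $L$ of labels. For a state $r$ of a labelled transition system (LTS), let $I(r)$ be its set of enabled labels, $\mathrm{Tr}(r)$ its set of finite traces, and $r/b$ its set of $b$-successors.

*Processes* are the states of an LTS $P$ equipped with an *immediate metric* $D$. A *difference* is a state $s$ of an LTS whose states carry values ${\Downarrow}s\in Q$. Differences, possibly from different LTSs, are preordered by the largest relation $\le$ such that $s\le t$ implies:

- ${\Downarrow}s\le{\Downarrow}t$;
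- for every $t\xrightarrow{a}t'$ there is $s\xrightarrow{a}s'$ with $s'\le t'$.

We write $\top$ also for the difference with value $\top$ and no transitions.

A *parametrized bisimulation* is a family of relations $R_s$ on processes such that $p\,R_s\,q$ implies:

- $D(p,q)\le{\Downarrow}s$;
- for every $s\xrightarrow{a}s'$, each $a$-transition of either process is matched by an $a$-transition of the other, with targets related by $R_{s'}$.

The largest one is written $\sim_s$. Each $\sim_s$ is reflexive and symmetric, and $s\le t$ implies ${\sim_s}\subseteq{\sim_t}$. By induction on words, $p\sim_s q$ implies that $\mathrm{Tr}(p)$ and $\mathrm{Tr}(q)$ have the same intersection with $\mathrm{Tr}(s)$.

Fix a signature of operators of finite arity and a set of *GSOS rules*
$$\frac{\{x_{i_j}\xrightarrow{b_j}y_j\}_{j\in J}\qquad\{x_{i_k}\not\xrightarrow{c_k}\}_{k\in K}}{f(x_1,\dots,x_n)\xrightarrow{a}u}.$$
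The $x_i$ and $y_j$ are distinct variables, and the term $u$ contains no others.

**Definition 3.1 (Model).** A *model* is a process LTS with an interpretation of the operators such that the transitions of $f(\vec p)$ are exactly those given by the rules, and
$$D(f(\vec p),f(\vec q))\le D(p_1,q_1)+\dots+D(p_n,q_n).\tag{1}$$

Inequality (1) is the standing assumption of [3, Section 5].

In [3], the metric $\delta$ takes values in a *metric LTS* (MLTS), an LTS of differences closed under meets, joins and sums. It is proved there, in Section 3, that $\delta(p,q)\le s$ iff $p\sim_s q$. Hence, for a term $u$ with variables $x_1,\dots,x_n$,
$$\hat u(\vec p,\vec s)\le t\iff u(\vec p)\sim_t u(\vec q)\text{ whenever }p_i\sim_{s_i}q_i\text{ for all }i.\tag{2}$$
The right-hand side does not mention the MLTS, so we take (2) as a definition for arbitrary differences. Our results then apply to every MLTS. From now on, $S$ is an LTS of differences containing the $s_i$.

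### 3.2 Symbolic Transitions

Let $X$ assign a set of labels to each variable of $u$. Call these variables *old*. Introduce *new* variables $x^b_i$, with transitions $x\xrightarrow{b}x^b_i$ for all $b\in X(x)$ and $i\in\mathbb N$. By structural recursion, the rules determine a set $\mathrm{Der}_a(u,X)$ of *$a$-derivatives* of $u$. This set is closed under *reindexing*, that is, under injective changes of the indices $i$ for each $x$ and $b$.

The next lemma is a form of the ruloid theorem of [2].

**Lemma 3.2.** Let $\sigma$ map the old variables into a model, with $I(\sigma x)=X(x)$. Then $u\sigma\xrightarrow{a}r$ iff $r=u'\sigma'$ for some $u'\in\mathrm{Der}_a(u,X)$ and some extension $\sigma'$ of $\sigma$ that sends each new variable $x^b_i$ of $u'$ to a $b$-successor of $\sigma x$.

*Proof.* We use induction on $u$. The case of a variable is immediate, so let $u=f(u_1,\dots,u_n)$. A variable $x^b_i$ occurs in a derivative only if $b\in X(x)$, so suitable extensions always exist. By induction, $u_j\sigma$ can therefore perform $b$ iff $\mathrm{Der}_b(u_j,X)\ne\emptyset$. Thus the same rules apply to $u$ and to $u\sigma$.

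The implication from right to left follows by instantiating the premises. For the other, apply the induction hypothesis to the finitely many premises whose target variables occur in the target of the rule. Reindex the resulting derivatives so that they share no new variable, and combine their extensions. ∎

### 3.3 Positions

A *language* is a nonempty prefix-closed set $A\subseteq L^*$. Put
$$I(A)=A\cap L,\qquad A/b=\{w\mid bw\in A\},\qquad A{\restriction}X=\{\varepsilon\}\cup\{cw\in A\mid c\in X\}.$$
A *profile* is a triple $(A,s,B)$, with $s\in S$, of languages such that $A\cap\mathrm{Tr}(s)=B\cap\mathrm{Tr}(s)$.

Let $A^s$ consist of the words all of whose prefixes in $\mathrm{Tr}(s)$ lie in $A$. This is the largest language $B$ for which $(A,s,B)$ is a profile. In particular, $p\sim_s q$ implies $\mathrm{Tr}(q)\subseteq\mathrm{Tr}(p)^s$.

**Definition 3.3 (Position).** A *position* is a triple $\pi=(u,\theta,E)$, taken up to renaming of variables, where:

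- $u$ is a term;
- $\theta$ assigns a profile $(A_x,s_x,B_x)$ to each variable $x$ of $u$;
- $E$ is a set of triples $(x,b,y)$, with $b\in L$ and with $x\neq y$ variables of $u$.

The *mirror* $\bar\pi$ exchanges each $A_x$ with $B_x$. The *weight* $|\pi|$ is the sum of ${\Downarrow}s_x$ over all occurrences of variables $x$ in $u$. We put $\mathrm{Der}_a(\pi)=\mathrm{Der}_a(u,\,x\mapsto I(A_x))$.

A triple $(x,b,y)\in E$ records that $y$ is a $b$-successor of $x$.

Relative to $\pi$, a term $u'$ is an *instance* of $u''$, written $u'\sqsubseteq u''$, if $u'=u''h$ for a substitution $h$ of the following kind. It fixes the old variables, and it sends each $x^b_i$ either to some $x^b_j$ or to an old $y$ with $(x,b,y)\in E$. This relation is a preorder.

Let $\mu(u')$ be the number of occurrences of new variables in $u'$ plus the number of distinct new variables in $u'$. If $u'=u''h$, then $\mu(u')\le\mu(u'')$, with equality only if $h$ is a reindexing on $u''$. Call $u'\in\mathrm{Der}_a(\pi)$ *principal* if $u'\sqsubseteq u''\in\mathrm{Der}_a(\pi)$ implies $\mu(u')=\mu(u'')$. Instantiation preserves the size of terms, so $\mu$ is bounded on the terms above a given one. Hence every derivative is an instance of a principal one.

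**Definition 3.4 (Challenges and Answers).** A *challenge* for $(s,b)$ is a tuple $(X,(Y_{s'})_{s'\in s/b})$ of sets of labels such that $X\cap I(s')=Y_{s'}\cap I(s')$ for every $s'\in s/b$.

Let $u'\in\mathrm{Der}_a(\pi)$, and choose a challenge for $(s_x,b)$ for each new variable $x^b_i$ of $u'$. An *answer* to this choice is a position $(u',\theta',E')$ such that:

- $\theta'$ agrees with $\theta$ on old variables;
- if $y=x^b_i$ has challenge $(X,(Y_{s'}))$, then for some $s'\in s_x/b$,
$$\theta'(y)=\big((A_x/b){\restriction}X,\ s',\ (B_x/b){\restriction}Y_{s'}\big);\tag{3}$$
- $E'$ consists of the triples of $E$ and the triples $(x,b,x^b_i)$ whose two variables occur in $u'$.

The triple (3) is a profile. Indeed, $b$ lies in $I(A_x)\cap I(s_x)$, and hence in $I(B_x)$. If $cw\in\mathrm{Tr}(s')$, then $A_x$ and $B_x$ agree on $bcw$, while $X$ and $Y_{s'}$ agree on $c$. Challenges always exist, since all the sets can be taken to be $L$.

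**Definition 3.5 (Derived Difference).** Consider the LTS of differences whose states are $\top$ and all sets $M$ of positions, with ${\Downarrow}M=\bigvee_{\pi\in M}|\pi|$. Its transitions are as follows.

- $M\xrightarrow{a}\top$ if, for each $\pi\in M$, the sets $\mathrm{Der}_a(\pi)$ and $\mathrm{Der}_a(\bar\pi)$ are both empty or both nonempty.
- $M\xrightarrow{a}M'$ if the following holds whenever $\pi$ or $\bar\pi$ is in $M$ and $u'\in\mathrm{Der}_a(\pi)$ is principal: $u'\in\mathrm{Der}_a(\bar\pi)$, and every choice of challenges for $u'$ has an answer in $M'$.

The *derived difference* $\partial u(\vec A,\vec s)$ is the set of all positions $(u,\theta,\emptyset)$ with
$$\theta(x_i)=(A_i,\ s_i,\ A_i^{s_i}{\restriction}Y_i),\qquad\text{where } Y_i\cap I(s_i)=I(A_i)\cap I(s_i).$$

This construction does not refer to any model.

**Theorem 3.6 (Compositionality).** In every model, if $\mathrm{Tr}(p_i)=A_i$ for all $i$, then
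$$\hat u(\vec p,\vec s)\le\partial u(\vec A,\vec s).$$

*Proof.* Say that valuations $(\sigma,\tau)$ *realise* a position $(u,\theta,E)$ if:

- $\sigma x\sim_{s_x}\tau x$ for each variable $x$;
- $\mathrm{Tr}(\sigma x)\subseteq A_x$ and $I(\sigma x)=I(A_x)$, and likewise for $\tau x$ and $B_x$;
- $\sigma x\xrightarrow{b}\sigma y$ and $\tau x\xrightarrow{b}\tau y$ for each $(x,b,y)\in E$.

Let $R_\top$ be the full relation. Let $R_M$ contain $(u\sigma,u\tau)$ whenever $(\sigma,\tau)$ realise a position $\pi$ with term $u$ such that $\pi$ or $\bar\pi$ is in $M$. These relations are symmetric. We show that they form a parametrized bisimulation.

By (1) and induction on $u$, we have $D(u\sigma,u\tau)\le|\pi|\le{\Downarrow}M$. A transition $M\xrightarrow{a}\top$ is handled by Lemma 3.2.

Suppose $M\xrightarrow{a}M'$ and $u\sigma\xrightarrow{a}r$. Write $r=u''\sigma''$ as in Lemma 3.2, and $u''=u'h$ with $u'$ principal. Put $\sigma'=\sigma''\circ h$, so that $r=u'\sigma'$. By the condition on $E$, the valuation $\sigma'$ sends each new variable $y=x^b_i$ of $u'$ to a $b$-successor of $\sigma x$.

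For each such $y$ and each $s'\in s_x/b$, choose a transition $\tau x\xrightarrow{b}q_{y,s'}$ with $\sigma'y\sim_{s'}q_{y,s'}$. Then $\big(I(\sigma'y),(I(q_{y,s'}))_{s'}\big)$ is a challenge for $(s_x,b)$. These challenges have an answer $\pi'\in M'$. Extend $\tau$ to $\tau'$ by $\tau'y=q_{y,s'}$, where $s'$ is the difference that $\pi'$ assigns to $y$.

Since $u'\in\mathrm{Der}_a(\bar\pi)$, Lemma 3.2 gives $u\tau\xrightarrow{a}u'\tau'$. By (3), the pair $(\sigma',\tau')$ realises $\pi'$. Thus $r\,R_{M'}\,u'\tau'$, as required.

Finally, if $p_i\sim_{s_i}q_i$ for all $i$, then $(\vec p,\vec q)$ realise the position of $\partial u(\vec A,\vec s)$ given by $Y_i=I(q_i)$. ∎

Call $u$ *finite-state* if repeatedly taking derivatives, for arbitrary $X$, produces finitely many terms up to renaming. This holds for every context built from restriction, prefixing, choice and parallel composition. Call the rules *finite* if $L$, the set of rules and each set of premises are finite.

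**Proposition 3.7.** If the rules are finite and $u$, $\vec p$, $\vec s$ are finite-state, then the derived difference is equivalent under $\le$ to a finite-state difference. The latter is computable when sums and finite joins in $Q$ are.

*Proof.* Let $\Pi$ be the closure of the initial positions under mirrors and answers. The languages $A_i$ and $A_i^{s_i}$ are regular, and every language in $\Pi$ is a restriction of a residual of one of them. So $\Pi$ is finite and computable. Keep only $\top$ and the subsets of $\Pi$. This subsystem is simulated by the full system, and it simulates the full system through $M\mapsto M\cap\Pi$. ∎

## 4 About the Optimality of Derived Differences

Call a difference *strict* if every state of value $\top$ reachable from it has no transitions. For $Q=[0,\infty]$, this only excludes further tests after an infinite error has been allowed. All states of the Boolean MLTSs used in the examples of [3] are strict.

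We now construct a model in which no strict bound improves on Theorem 3.6.

### 4.1 The Generic Model

A *star* is a tree consisting of a centre and a possibly empty set of leaves adjacent to it, with edges labelled by states of $S$. We generate pairwise disjoint stars in stages. Stage $0$ has a star with a single node $\Omega$, marked with the set $L$. It also has, for each $s\in S$, countably infinitely many stars with a single edge labelled $s$.

Suppose that $Z$ is a star of some stage. Take an ordered pair $(v,w)$ of nodes of $Z$ joined by an edge labelled $s$, a label $b$, and a challenge $(X,(Y_{s'}))$ for $(s,b)$. For these data, the next stage has countably infinitely many copies of the following star, each called a *$b$-child* of $Z$.

- Its centre is marked $X$. For each $s'\in s/b$ it has a leaf $l_{s'}$, marked $Y_{s'}$, on an edge labelled $s'$.
- Every node of $Z$ has a *$b$-arrow* to each of these leaves.
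- The nodes of $Z$ on $v$'s side of the edge $vw$, and no others, have a $b$-arrow to the centre.

In addition, every node has an arrow to $\Omega$ for every label.

An *atom* is a pair $(v,A)$ of a node and a language. Its transitions are
$$(v,A)\xrightarrow{b}\big(v',(A/b){\restriction}X\big)$$
whenever $b\in I(A)$ and $v$ has a $b$-arrow to a node $v'$ marked $X$. The arrows to $\Omega$ ensure that $\mathrm{Tr}(v,A)=A$.

The distance between two atoms in the same star is the sum of the values of the edge labels on the path between their nodes. Atoms in different stars are at distance $\top$. This is a metric, because in a tree the path from $v$ to $w$ is covered by the paths from $v$ and from $w$ to any third node.

The processes of the *generic model* $\mathcal G$ are the terms over atoms, with the transitions given by the rules. Two terms have the same *shape* if they differ only in their atoms. In that case $D$ is the sum of the distances between corresponding atoms, and otherwise it is $\top$. This is a metric, and it satisfies (1) with equality.

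**Lemma 4.1.** If $v,w$ are joined by an edge labelled $s$ and $(A,s,B)$ is a profile, then $(v,A)\sim_s(w,B)$.

*Proof.* Let $R_s$ relate $(v,A)$ to $(w,B)$ when $(A,s,B)$ is a profile and $v,w$ are equal or joined by an edge labelled $s$. These relations are symmetric and satisfy the condition on $D$.

Let $s\xrightarrow{b}s'$ and $(v,A)\xrightarrow{b}(v',(A/b){\restriction}X)$. Then $b\in I(B)$. If $w$ also has a $b$-arrow to $v'$, answer with $(v',(B/b){\restriction}X)$. Otherwise, $v'$ is the centre of a child created from an edge separating $v$ from $w$, and hence from the pair $(v,w)$ itself. Answer with $(l_{s'},(B/b){\restriction}Y_{s'})$ in that child. In both cases the new languages form a profile with $s'$, by the argument given for (3). ∎

### 4.2 Extracting Answers

For a difference $t$, let $M_t$ be the set of positions $(u,\theta,E)$ for which there are valuations $\sigma,\tau$ with $u\sigma\sim_t u\tau$ in $\mathcal G$ and such that:

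- **(G1)** $\sigma x=(v_x,A_x)$ and $\tau x=(w_x,B_x)$, where $v_x,w_x$ are joined by an edge labelled $s_x$ in a star $Z_x$;
- **(G2)** the stars $Z_x$ are pairwise distinct;
- **(G3)** if $Z_y$ is a $b$-child of $Z_x$, then $(x,b,y)\in E$.

The set $M_t$ is closed under mirrors. Moreover ${\Downarrow}M_t\le{\Downarrow}t$, since (G1) gives $|\pi|=D(u\sigma,u\tau)$.

**Lemma 4.2.** If $t\xrightarrow{a}t'$, then $M_t\xrightarrow{a}\top$. If also ${\Downarrow}t'\ne\top$, then $M_t\xrightarrow{a}M_{t'}$.

*Proof.* Let $\sigma,\tau$ witness $\pi=(u,\theta,E)\in M_t$. Either both or neither of $u\sigma$ and $u\tau$ can perform $a$, so the first claim follows from Lemma 3.2.

Assume ${\Downarrow}t'\neq\top$. Take any $u'\in\mathrm{Der}_a(\pi)$ and any choice of challenges for it. For each new variable $y=x^b_i$ of $u'$, choose a $b$-child $Z_y$ of $Z_x$ created from $(v_x,w_x)$ and the challenge of $y$. Infinitely many copies are available. We can therefore make the $Z_y$ pairwise distinct, and ensure that none is equal to, or the parent of, the star of an old variable.

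Extend $\sigma$ to $\sigma'$ by sending $y$ to the $b$-successor of $\sigma x$ at the centre of $Z_y$. Then $u\sigma\xrightarrow{a}u'\sigma'$. By Lemma 3.2, this move is matched by some $u\tau\xrightarrow{a}u''\tau'$ with
$$u''\in\mathrm{Der}_a(\bar\pi),\qquad u'\sigma'\sim_{t'}u''\tau'.$$
As ${\Downarrow}t'\ne\top$, these two processes have the same shape, and corresponding atoms lie in the same star.

*We claim that $u'\sqsubseteq u''$.* Let $z'$ and $z''$ be the variables at the same place in $u'$ and $u''$. Then $\tau'z''$ lies in $Z_{z'}$. The stars of all the variables are distinct, so $z''$ determines $z'$. Write $z'=h(z'')$.

- If $z''$ is old, then $Z_{z''}=Z_{z'}$, so $z'=z''$.
- If $z''=x^b_j$, then $Z_{z'}$ is a $b$-child of $Z_x$, because it is not the star of $\Omega$. When $z'$ is new, (G2) shows that it has the form $x^b_i$. When $z'$ is old, (G3) gives $(x,b,z')\in E$.

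This proves the claim. Since $u'$ was arbitrary, every element of $\mathrm{Der}_a(\pi)$ is an instance of an element of $\mathrm{Der}_a(\bar\pi)$. Since $\bar\pi\in M_t$, the converse holds too.

Now suppose that $u'$ is principal. We have $u'\sqsubseteq u''\sqsubseteq u'''$ for some $u'''\in\mathrm{Der}_a(\pi)$, so $\mu(u')=\mu(u'')$ and $h$ is a reindexing. Thus $u'\in\mathrm{Der}_a(\bar\pi)$, and we may assume $u''=u'$.

For each new variable $y=x^b_i$, the atom $\tau'y$ is a $b$-successor of $(w_x,B_x)$ in $Z_y$. The node $w_x$ has no arrow to the centre of $Z_y$. Hence
$$\tau'y=\big(l_{s'},(B_x/b){\restriction}Y_{s'}\big)\quad\text{for some }s'\in s_x/b.$$
These choices of $s'$ define an answer $\pi'$. The valuations $\sigma',\tau'$ satisfy (G1) and (G2) for $\pi'$. They also satisfy (G3), since the only additional parent–child pairs are $Z_x,Z_y$ with $y=x^b_i$, and $E'$ records those that remain in $u'$. So $\pi'\in M_{t'}$. ∎

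We can now state the main result. Given $\vec s$, let $c_1,\dots,c_n$ be the centres of distinct stars of stage $0$ with edge labels $s_1,\dots,s_n$.

**Theorem 4.3 (Optimality).** For every term $u$, languages $\vec A$, differences $\vec s$ and strict difference $t$, the following are equivalent.

1. $\partial u(\vec A,\vec s)\le t$.
2. $\hat u(\vec p,\vec s)\le t$ in every model, for all $\vec p$ with $\mathrm{Tr}(p_i)=A_i$.
3. $\hat u(\vec p,\vec s)\le t$ in $\mathcal G$, for $p_i=(c_i,A_i)$.

*Proof.* Theorem 3.6 gives $1\Rightarrow2$, and $2\Rightarrow3$ is immediate.

Assume 3, and take a position of $\partial u(\vec A,\vec s)$, with profiles $(A_i,s_i,B_i)$. Let $d_i$ be the neighbour of $c_i$, and put $q_i=(d_i,B_i)$. Lemma 4.1 gives $p_i\sim_{s_i}q_i$, so $u(\vec p)\sim_t u(\vec q)$. Conditions (G1) and (G2) hold, and (G3) is vacuous. Therefore $\partial u(\vec A,\vec s)\subseteq M_t$.

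Relate a state $M$ to a strict difference $t_0$ when $M\subseteq M_{t_0}$ or ${\Downarrow}t_0=\top$. Related pairs satisfy the condition on values. Suppose $t_0\xrightarrow{a}t_1$. Strictness gives ${\Downarrow}t_0\neq\top$, so $M\subseteq M_{t_0}$, and $M$ has all the transitions of $M_{t_0}$. By Lemma 4.2 we can answer with $\top$ if ${\Downarrow}t_1=\top$, and with $M_{t_1}$ otherwise. So this relation is contained in $\le$, and 1 follows. ∎

In particular, let $\delta$ take values in an MLTS $\mathbb V$ whose states are all strict. The greatest value of $\hat u(\vec p,\vec s)$, over all models and all $\vec p$ with traces $\vec A$, is then attained, and it equals
$$\bigwedge\{t\in\mathbb V\mid\partial u(\vec A,\vec s)\le t\}.$$

## 5 Some Familiar Operators

We return to the five operators of [3].

- Restriction $\nu_\ell x$ follows the moves of $x$ whose label is not $\ell$, and stays in place.
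- The prefix $\ell.x$ moves to $x$ by $\ell$.
- The choice $x\oplus y$ moves to a successor of either argument.
- In $x|y$, either one argument moves or both move with the same label.
- Replication has $!x\xrightarrow{a}x'\,|\,!x$ whenever $x\xrightarrow{a}x'$.

For these operators, challenges and the sets $E$ can be dispensed with.

An *annotated term* $e$ has pairs $\langle B,s\rangle$ as leaves, where $B$ is a language. Its weight $|e|$ is the sum of the values ${\Downarrow}s$ at its leaves. Give each leaf the transitions $\langle B,s\rangle\xrightarrow{a}\langle B/a,s/a\rangle$ for $a\in I(B)$, and extend them to terms by the rules. To *resolve* a target is to replace each set $s/a$ in it by one of its elements. This is impossible if one of those sets is empty.

**Definition 5.1 (Certificate).** A *certificate* is a relation $\mathcal C$ between annotated terms and differences such that $e\,\mathcal C\,t$ implies:

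- $|e|\le{\Downarrow}t$;
- if $t\xrightarrow{a}t'$ and $e\xrightarrow{a}e'$, then some resolution of $e'$ is related to $t'$.

**Proposition 5.2.** Let $f$ be one of the five operators. If a certificate relates $f(\langle A_1^{s_1},s_1\rangle,\dots,\langle A_n^{s_n},s_n\rangle)$ to $t$, then $\hat f(\vec p,\vec s)\le t$ in every model, for all $\vec p$ with traces $\vec A$. The converse holds if no state reachable from $t$ has value $\top$.

*Proof.* Whenever $e\,\mathcal C\,t$, put in $R_t$ the pairs obtained by replacing each leaf $\langle B,s\rangle$ of $e$ with two $\sim_s$-related processes whose traces lie in $B$. A move of either side is derived from moves of some leaves, and the same derivation gives a move of $e$. The certificate selects a successor difference for each moving leaf. Matching the leaf moves under these differences gives the required move of the other side. So $R$ is a parametrized bisimulation.

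For the converse, Theorem 4.3 gives $\partial f(\vec A,\vec s)\le t$. The terms reachable from $f(\vec x)$ have one of the forms
$$x,\quad\nu_\ell x,\quad\ell.x,\quad x\oplus y,\quad x|y,\quad y_1|(\cdots|(y_k\,|\,!x)),$$
with distinct variables. All their derivatives are principal. Indeed, no new variable is repeated. Moreover, a place that holds an old $z$ in one derivative holds $z$ or some $z^a_i$ in every derivative of the same shape, and $(z,a,z)\notin E$.

Let $t'$ be reachable from $t$. Let $\pi$ be a position with such a term, and suppose that $\pi$ or $\bar\pi$ lies in some $M\le t'$. Relate to $t'$ the annotated term obtained by writing $\langle A_x,s_x\rangle$ for each $x$. Its weight is at most ${\Downarrow}t'$. A transition $t'\xrightarrow{a}t''$ is matched by some $M\xrightarrow{a}M'\le t''$, where $M'\ne\top$ because ${\Downarrow}t''\neq\top$. The challenges in which every set is $L$ have answers in $M'$, and these are the required resolutions. So the relation is a certificate. It contains the required pair, by the mirror of the initial position with profiles $(A_i,s_i,A_i^{s_i})$. ∎

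Below, $t_1+t_2$ is the sum of [3]: its value is ${\Downarrow}t_1+{\Downarrow}t_2$, and it moves when both summands move with the same label.

### 5.1 Restriction, Prefixing and Choice

The following pairs form a certificate, directly from the definition of $\le$:

- $\langle B,s\rangle$ or $\nu_\ell\langle B,s\rangle$ with $t$, when $s\le t$;
- $\langle B_1,s_1\rangle\oplus\langle B_2,s_2\rangle$ with $s_1+s_2$;
- $\ell.\langle B,s\rangle$ with $t$, when ${\Downarrow}s\le{\Downarrow}t$ and $s\le t'$ for all $t'\in t/\ell$.

This gives the three corresponding results of [3].

### 5.2 Parallel Composition

Compatibility [3] is the largest relation with the following property. If $s$ is compatible with $p$ and $s\xrightarrow{a}s'$, then $s'$ is compatible with $p$. If moreover $p\xrightarrow{a}p'$, then $s'$ is compatible with $p'$ and $s\le s'$. The result of [3] is the bound $s_1+s_2$, provided each $s_j$ is compatible with $p_{3-j}$.

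To recover it, relate $\langle B_1,s_1'\rangle\,|\,\langle B_2,s_2'\rangle$ to $t_1+t_2$ when, for each $j$, there is $w_j\in A_j$ such that:

- $s_j\xrightarrow{w_j}s_j'\le t_j$ and $B_j=A_j^{s_j}/w_j$;
- $t_{3-j}$ is compatible with every $w_j$-successor of $p_j$.

Suppose that $t_1+t_2\xrightarrow{a}t_1'+t_2'$ and that leaf $j$ moves. Resolve it with an $a$-successor of $s_j'$ below $t_j'$. Then $w_ja\in\mathrm{Tr}(s_j)\cap A_j^{s_j}\subseteq A_j$, so compatibility gives $t_{3-j}\le t_{3-j}'$. The other leaf, if idle, therefore stays below its bound. The compatibility requirements are inherited, so this relation is a certificate.

**Example 5.3.** Take $Q=[0,\infty]$, a single label, and $A_1=A_2=L^*$. Let $s_1=(\alpha_n)_n$ and $s_2=(\beta_n)_n$ have finite entries. After $n$ steps, the components can have made $i$ and $j$ moves exactly when $i,j\le n\le i+j$. By Proposition 5.2, a sequence $(\gamma_n)_n$ with finite entries is a bound in all models iff
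$$\gamma_n\ge\max\{\alpha_i+\beta_j\mid i,j\le n\le i+j\}\quad\text{for all }n.$$
This gives the value $1+2^{-n}$ of Section 2.

### 5.3 Replication

A difference is *increasing* if $t\le t'$ for every transition $t\xrightarrow{a}t'$ reachable from it. When $+$ is idempotent, we obtain a certificate by relating $e$ to every increasing $t$ that is above all the differences in $e$. Hence $\hat{!}(p,s)\le s$ for increasing $s$, as in [3]. Proposition 5.2 also applies without either hypothesis.

**Example 5.4.** In the setting of Example 5.3, let $s=(\alpha_n)_n$. At most one copy is spawned at each step. By step $n$, the copy spawned at step $k$ has made between $1$ and $n-k+1$ moves, and all combinations are possible. So $(\gamma_n)_n$, with finite entries, bounds replication in all models iff
$$\gamma_n\ge\alpha_0+\sum_{m=1}^{n}\ \max_{1\le i\le m}\alpha_i\quad\text{for all }n.$$
A constant error $\epsilon$ thus grows to exactly $(n+1)\epsilon$ in the worst case.

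## 6 About Stronger Forms of Optimality

One could ask for more than Theorem 4.3 in two ways: by allowing bounds that are not strict, or by asking for the modulus of a given model. We show that neither request can be met by an effective finite-state construction like that of Proposition 3.7.

### 6.1 Bounds That Are Not Strict

**Proposition 6.1.** There are finite rules, a finite-state term $f(x)$ and finite $A,s$ with the following property. No finitely branching difference $m$ satisfies "$m\le t$ iff condition 2 of Theorem 4.3 holds" for all differences $t$.

*Proof.* Use constants $0,\mathsf{no},\mathsf{yes}$ and unary operators $f,g$, with these rules:

- $f(x)$ moves by $a$ to each of $g(x)$, $\mathsf{no}$ and $\mathsf{yes}$.
- $\mathsf{no}$ has a $b$-loop.
- $\mathsf{yes}$ moves by $b$ to itself and to $\mathsf{no}$, and by $c$ and $d$ to $0$.
- $g(x)$ moves by $b$ to $\mathsf{no}$, and by $b$ to $g(y)$ if $x\xrightarrow{b}y$. It moves by $c$ and $d$ to $0$ if $x$ can perform $e$.

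Take $A=\{\varepsilon\}$ and $s=\top$. Let $t_{j,k}$ perform $a$ and then branch into two chains, $b^jc$ and $b^kd$. All its values are $\top$.

By induction on $j$, under either chain $b^jc$ or $b^jd$, the process $g(q)$ is equivalent to $\mathsf{yes}$ if $b^je\in\mathrm{Tr}(q)$, and to $\mathsf{no}$ otherwise. So $t_{j,j}$ is a bound in every model.

If $j\ne k$, take $q$ whose traces are the prefixes of $b^je$, for example in $\mathcal G$. Then $g(q)$ has the trace $b^jc$ but not $b^kd$. For $p$ without transitions, each $a$-successor of $f(p)$ has both traces or neither. So $t_{j,k}$ is not a bound.

Suppose that a finitely branching $m$ is below every $t_{j,j}$. Then one $a$-successor of $m$ serves two indices $j\ne k$, which gives $m\le t_{j,k}$. ∎

### 6.2 The Modulus of a Given Model

Let $Q=[0,\infty]$, with all input values rational or infinite. An *observation algebra* is a finite metric space $(O,d)$ with an interpretation of the operators that satisfies (1). It determines a model $P_O$, whose processes are the terms over states of finite LTSs with observations in $O$. The observation of a term is computed in $O$, and $D$ is the distance between observations.

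The *modulus problem* asks whether $\hat u(\vec p,\vec s)\le t$ in $P_O$. Its input consists of finite rules, an observation algebra, a finite-state term $u$, states $\vec p$ of finite LTSs with observations, and finite-state differences $\vec s,t$.

**Theorem 6.2.** The modulus problem is decidable when $d$ is an ultrametric, that is, when $d(o,o'')\le\max\{d(o,o'),d(o',o'')\}$.

This covers Boolean immediate metrics, and Larsen's setting, in which $d=0$.

*Proof.* The first step adapts a method of Jančar, Kučera and Mayr [10]. Let $F$ be the finite set of processes reachable from $u(\vec p)$. Let $\sim^k_{t'}$ be the $k$-step approximant of $\sim_{t'}$, where $\sim^0_{t'}$ only requires $D\le{\Downarrow}t'$. The approximants decrease with $k$, and they are equivalence relations because $d$ is an ultrametric. Compute $n\ge1$ such that $\sim^n_{t'}$ and $\sim^{n-1}_{t'}$ agree on $F$ for all $t'$ reachable from $t$. We claim:

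> $(\ast)$ We have $r\sim_t u(\vec p)$ iff $r\sim^n_t u(\vec p)$ and, whenever $r\xrightarrow{w}r'$ and $t\xrightarrow{w}t'$, some $g\in F$ satisfies $r'\sim^n_{t'}g$.

Necessity is clear. For sufficiency, relate each such $r'$ at $t'$ to all $g\in F$ with $r'\sim^n_{t'}g$. Along $t'\xrightarrow{a}t''$, a move of either side is matched so that $r''\sim^{n-1}_{t''}g'$. Some $g''\in F$ satisfies $r''\sim^n_{t''}g''$. Then $g''\sim^{n-1}_{t''}g'$, hence $g''\sim^n_{t''}g'$, and hence $r''\sim^n_{t''}g'$. So we have a parametrized bisimulation.

Next we build a finite set of test processes. The *$0$-type* of a process is its observation. Its *$(k+1)$-type* consists of its observation and the set of *entries* $(b,\vartheta)$, where $\vartheta$ is the $k$-type of a $b$-successor. There are finitely many $n$-types, and processes of equal $n$-type are related by every $\sim^n_{t'}$. By Lemma 3.2 and induction on $n$, the $n$-type of $u'\sigma$ depends only on $u'$ and the $n$-types of the $\sigma x$.

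A *candidate* is a pair $(\vartheta,K)$. Here $\vartheta$ is an $n$-type, and $K$ is a set of pairs $(p',s')$ of states reachable from $\vec p$ and $\vec s$. For each such pair, the observations of $p'$ and $\vartheta$ must be within ${\Downarrow}s'$ of each other. A candidate has the observation of $\vartheta$. Put $(\vartheta,K)\xrightarrow{b}(\vartheta',K')$ if:

- $b$ and the truncation of $\vartheta'$ to depth $n-1$ form an entry of $\vartheta$;
- for all $(p',s')\in K$ and $s''\in s'/b$, some $p''\in p'/b$ has $(p'',s'')\in K'$.

Repeatedly delete every candidate that violates one of these conditions:

- each entry of $\vartheta$ is witnessed by a surviving successor;
- for all $(p',s')\in K$, $s''\in s'/b$ and $p''\in p'/b$, some surviving $b$-successor has $(p'',s'')$ in its second component.

Let $N$ be the remaining finite LTS. By induction on depth, each state $(\vartheta,K)$ of $N$ has $n$-type $\vartheta$. The two conditions on $K$ give $p'\sim_{s'}(\vartheta,K)$ for all $(p',s')\in K$.

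For a process $q$, let $h(q)$ consist of its $n$-type and all the pairs $(p',s')$ with $p'\sim_{s'}q$. The map $h$ preserves transitions. Its image satisfies both survival conditions, so it lies in $N$. Thus $p_i\sim_{s_i}q_i$ implies $p_i\sim_{s_i}h(q_i)$.

Since $h$ also preserves enabled labels, Lemma 3.2 shows that each path from $u(\vec q)$ ends in some $u'\sigma$ and is mirrored by a path from $u(h\vec q)$ to $u'(h\circ\sigma)$. These two endpoints have the same $n$-type. By $(\ast)$, it follows that $u(h\vec q)\sim_t u(\vec p)$ implies $u(\vec q)\sim_t u(\vec p)$. It therefore suffices to check (2) for the finitely many tuples from $N$, and each check involves only finite LTSs. ∎

**Theorem 6.3.** For general metrics the modulus problem is undecidable. This holds already for $u=x_1|x_2$, with three labels and distances in $\{0,1,2,3\}$.

*Proof.* **A tiling problem.** An instance has a finite set $T$ of tiles, some of them *final*, and relations $H\subseteq(T\cup\{\triangleright\})\times T$ and $V\subseteq T\times T$. Tiles related by $V$ are both final or both non-final.

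A *row* is a word $\xi_1\cdots\xi_n$, with $n\geq1$, whose last tile is its only final one, and such that $(\xi_{k-1},\xi_k)\in H$ for all $k$, where $\xi_0=\triangleright$. A row $\eta$ is *above* $\xi$ if they have the same length and $(\xi_k,\eta_k)\in V$ for all $k$. A *solution* is an infinite sequence of rows, each above the previous one. A solution uses only finitely many distinct rows.

It is undecidable whether a finite set of Wang tiles has a doubly periodic tiling [9]. This reduces to solvability. Let each tile carry a Wang tile, a record of the first Wang tile of its row, and a finality flag. Allow the flag only if the recorded tile fits to the right of the current one. The relations $H$ and $V$ check the colours, and $H$ initialises and preserves the record. Rows then wrap around horizontally, and every solution repeats a row.

**The processes.** The process $p_1$ is the state $\mathsf{Root}$ of the following LTS, where $z$ ranges over $T\cup\{\triangleright\}$. The process $p_2$ is a copy with $b$ in place of $a$. Each state is observed as its own name.

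| State | Label | Successors |
|---|---|---|
| $\mathsf{Root}$ | $c$ | $\mathsf{Read},\ \mathsf{Chk}_\triangleright,\ \star$ |
| $\mathsf{Read}$ | $a$ | $\mathsf{Read},\ \mathsf{Win},\ \circ$ |
| $\mathsf{Chk}_z$ | $a$ | $\mathsf{Chk}_{z'}$ for all $z'\in T$, $\ \mathsf{Obj}_z,\ \circ$ |
| $\mathsf{Obj}_z$ and $\mathsf{Win}$ | $a$ | $\mathsf{Win},\ \circ$ |
| $\star$ | $a$ | $\star$ |
| $\circ$ | $a$ | $\circ$ |

**The observations.** Let $O_0$ consist of these names, the tiles and $\triangleright$. Let $O=O_0\uplus O_0^2\uplus\{\dagger\}$. Parallel composition sends two elements of $O_0$ to their pair, and all other arguments to $\dagger$.

Let $g_1,g_2$ be state names other than $\mathsf{Root}$. Let $o_1,o_2\in O_0$, with at least one of them in $T\cup\{\triangleright\}$. The points $(g_1,g_2)$ and $(o_1,o_2)$ are *in conflict* unless (S) or (C) holds. No other two points are in conflict.

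- **(S)** For some $i$, we have $g_i=\mathsf{Win}$, or $o_i=\star$, or both $o_i=\circ$ and $g_i\ne\mathsf{Read}$.
- **(C)** For some $i\neq j$, we have $g_i=\mathsf{Read}$, $o_i\ne\circ$, and one of the following:
  - $g_j=\mathsf{Chk}_\triangleright$;
  - $g_j=\mathsf{Chk}_{o_j}$, and $o_j$ is a non-final tile;
  - $g_j=\mathsf{Obj}_z$, and $(z,o_j)\notin H$ or $(o_i,o_j)\notin V$.

Two distinct points are at distance $3$ if one of them is $\star$ or $\circ$, or if exactly one lies in $O_0$. Otherwise, they are at distance $2$ if both lie in $O_0$ or they are in conflict. All other distinct points are at distance $1$.

Every point of $O_0$ is at distance at least $2$ from all other points, and every distance $3$ involves such a point. This gives the triangle inequality. For (1), two composites are at most $2$ apart. If they differ, then some argument in $O_0$ differs from its counterpart, so the right-hand side is at least $2$.

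**The differences.** Let $s_1=s_2=s$ have value $2$ and a loop for each label. Let $t$ be given by
$$t\xrightarrow{c}t_0,\qquad t_0\xrightarrow{a}t_1\xrightarrow{b}t_0,\qquad t_0\xrightarrow{b}t_2\xrightarrow{a}t_0,$$
where $t_0$ has value $1$ and the other states have value $2$.

The relation $\sim_s$ is bisimilarity for four classes of observations: $\{\star\}$, $\{\circ\}$, the rest of $O_0$, and $O\setminus O_0$. In each component, the states $\mathsf{Read}$, $\mathsf{Chk}_z$, $\mathsf{Obj}_z$ and $\mathsf{Win}$ are all $\sim_s$-equivalent. Call the processes equivalent to them *regular*, and define $\star$-processes and $\circ$-processes in the same way. The successors of a regular process are regular processes and $\circ$-processes, and both kinds occur. If $p_i\sim_s q_i$, then $q_i$ has only $c$-moves. They lead to regular processes and $\star$-processes, and both kinds occur.

Consider the bisimulation game for $p_1|p_2\sim_t q_1|q_2$, with the $p_i$ on the left. After the initial $c$-move it proceeds in rounds. Each round has one attack and one answer in each component, in an order chosen by Attacker. Defender must avoid a conflict after the $c$-move and after each round. We show that Attacker wins for some $q_1,q_2$ with $p_i\sim_s q_i$ iff the tiling instance has a solution.

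**Suppose that there is a solution.** Let $q_i$ move by $c$ to $\star$ and to a *hub*. Both $q_i$ and its hub are observed as $\triangleright$. From the hub there is a separate path spelling each row of the solution, with a loop at its last node. The hub and all path nodes also move to $\circ$. These moves carry the label of component $i$. Then $p_i\sim_s q_i$.

Attacker moves both $q_i$ to their hubs. Defender must also move both components, or she cannot answer in the next round. To avoid a conflict, she must choose $\mathsf{Read}$ in one component $i$ and $\mathsf{Chk}_\triangleright$ in the other component $j$.

In each round, Attacker first plays the loop at $\mathsf{Read}$, and then plays on the right in component $j$, to a tile. If Defender answers the loop with $\circ$, the round ends in conflict. So her answers follow a row $\xi$, which is determined by the first of them. In component $j$, Attacker follows a row $\eta$ above $\xi$. At round $k$, every answer other than $\mathsf{Chk}_{\eta_k}$ gives a conflict. At the final tile that answer gives a conflict too, so Attacker wins.

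**Suppose that there is no solution**, and let $p_i\sim_s q_i$. If the initial attack moves only one component, Defender moves the same one. The other stays at $\mathsf{Root}$, so no conflict ever arises. Assume from now on that both components move. Defender moves both as well, and after that she always has some answer.

Call component $i$ *safe* if it satisfies the condition in (S). Defender can keep a safe component safe, and thereby win. If its right side is a $\star$-process or a $\circ$-process, any answers will do. Otherwise the left side is $\mathsf{Win}$ and the right side is regular. She then answers attacks on the right with $\mathsf{Win}$, and attacks on the left with a $\circ$-process. The same answers make a component safe within one round when its left side is $\mathsf{Obj}_z$ and its right side is regular.

She answers an initial attack on the left with $\star$-processes. An initial attack on the right that reaches a $\star$-process is also safe for her. So assume that it reaches regular processes $h_1,h_2$. Let $\mathcal R_i$ be the set of rows spelled by the observations along paths from $h_i$, omitting $h_i$ itself.

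Either both sets are empty, or there are $i\ne j$ and $\xi\in\mathcal R_i$ such that no row of $\mathcal R_j$ is above $\xi$. Otherwise, alternating between the two sets would give a solution. Defender fixes an infinite path of regular processes from $h_i$ that begins by spelling $\xi$. If both sets are empty, she takes any $i\neq j$ and any infinite regular path from $h_i$. Write $\xi_1,\xi_2,\dots$ for the observations on this path. She answers with $\mathsf{Read}$ in component $i$ and $\mathsf{Chk}_\triangleright$ in component $j$, and continues as follows.

- In component $i$, she answers the loop at $\mathsf{Read}$ by following her path. Any other attack lets her make the component safe.
- In component $j$, an attack on the left, or an attack on the right that reaches a $\circ$-process, lets her make the component safe.
- Suppose that in round $k$ the left side of component $j$ is $\mathsf{Chk}_z$, and the attack reaches a regular process with observation $\eta_k$. If $(z,\eta_k)\in H$ and $(\xi_k,\eta_k)\in V$, she answers $\mathsf{Chk}_{\eta_k}$. Otherwise she answers $\mathsf{Obj}_z$, which causes no conflict and gives safety in the next round.

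A conflict can now arise only when she answers $\mathsf{Chk}_{\eta_k}$ with $\eta_k$ final. The first time this happens, $\eta_1\cdots\eta_k$ is a row of $\mathcal R_j$, so we are in the case where $\xi$ was chosen. Since $V$ respects finality, $\xi$ has length $k$, and this row is above it. That contradicts the choice of $\xi$, so Defender wins.

Hence $\hat u(p_1,p_2,s,s)\le t$ iff the tiling instance has no solution. ∎

## 7 Related Work & Conclusion

The closest work is that of Dal Lago and Murgia [3], from which we take the framework, the modulus and assumption (1). Parametrized bisimilarity is due to Larsen [12, 13]. His thesis studies, in the qualitative setting, how contexts transform environments, and it constructs the maximal environment that identifies two processes. Both ideas underlie Definition 3.5. Larsen and Liu [14] developed the operational semantics of contexts further. More recently, Grabmayer and Murgia [8] have studied a variant of Larsen's relation based on join interaction.

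Symbolic transitions come from de Simone [4] and from Bloom, Istrail and Meyer [2]. Aceto, Cimini and Ingólfsdóttir [1] match derived rules in order to prove equations between open GSOS terms. Their method is sound, and complete for restricted classes of rules. Theorem 4.3 concerns a different problem, and reaches all GSOS rules because the immediate metric of $\mathcal G$ can tell shapes and successors apart.

For probabilistic processes with numerical distances, Gebler, Larsen and Tini [5] bound the effect of individual operators. Gebler and Tini [6, 7] derive moduli of continuity from rules by counting copies of arguments, an idea that our weights share. As noted above, the proof of Theorem 6.2 builds on [10]. Forcing Attacker's moves by the threat of an escape, as in Theorem 6.3, is a standard technique surveyed in [11].

**Concluding Remarks.** Every GSOS context has a compositionality bound that can be read off its rules, with no side condition. Its strict upper bounds are exactly the strict bounds valid in all models for components with the given traces. A particular model may admit a smaller bound, but Theorem 6.3 shows that no algorithm produces the exact one as a finite-state difference in general.

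We have not determined the optimal model-independent bound when the full branching structure of the components may be used, nor the complexity of the decidable case of Theorem 6.2.
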